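\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Eins}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Mol}{\mathrm{Mol}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\newcommand{\skp}[1]{\langle #1\rangle}

\title{A short proof of the $T(1)$-Theorem for non-integral operators}
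\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be an operator of order $2m$ on a space $X$ of homogeneous type, with a bounded holomorphic functional calculus and Davies-Gaffney estimates. Under some further assumptions on the semigroup, Frey and Kunstmann characterized the $L^2(X)$ boundedness of non-integral operators $T$ by the conditions $T(1)\in BMO_L(X)$ and $T^*(1)\in BMO_{L^*}(X)$. We give a short, self-contained proof of both implications. It uses no dyadic cubes, no almost orthogonality, and no theory of paraproducts, tent spaces or Hardy spaces. It also lowers the required order of off-diagonal decay from $\gamma>\frac{n+D+2}{2m}$ to $\gamma>\frac{n}{2m}$, where $n$ and $D$ are the doubling exponents of $X$.
\end{abstract}

\tableofcontents

\section{Introduction}

By the $T(1)$-Theorem of David and Journ\'e \cite{DJ}, an operator with a Calder\'on-Zygmund kernel is bounded on $L^2(\R^n)$ exactly when it is weakly bounded and $T(1)$ and $T^*(1)$ lie in $BMO(\R^n)$. Coifman and Meyer \cite{CM} soon found a short proof. They compose $T$ on both sides with an approximation of the identity and differentiate with respect to the scale.

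Many operators that arise from a sectorial operator $L$ have no kernel bounds. Their study relies on approximations taken from the functional calculus of $L$, see \cite{DM}, \cite{BK}, and on a space $BMO_L$ adapted to $L$, see \cite{DY}, \cite{HM}. In this framework, Bernicot \cite{Be} proved a $T(1)$-Theorem for semigroups with pointwise kernel bounds. Frey and Kunstmann \cite{FK} proved one that needs only off-diagonal estimates.

They call $T$ a \emph{non-integral operator} if, for two holomorphic functions $\psi_1,\psi_2$ with enough decay at zero and infinity,
\begin{equation}\label{intro-OD}
 \norm{T\psi_1(t^{2m}L)f}_{L^2(B_2)}+\norm{T^*\psi_2(t^{2m}L^*)f}_{L^2(B_2)}
 \le C\Big(1+\frac{\dist(B_1,B_2)}{t}\Big)^{-2m\gamma}\norm{f}_{L^2(B_1)}
\end{equation}
whenever $B_1,B_2$ are balls of radius $t$ and $f$ is supported in $B_1$. On $\R^n$, their theorem is the following statement for large $\gamma$.

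\begin{Theorem}\label{thm-intro}
Let $L$ satisfy the assumptions (H1)--(H3) of Section \ref{sect-L} on $\R^n$. Suppose that $\int_0^\infty\norm{t\nabla e^{-t^{2m}L}f}_2^2\,\frac{dt}{t}\le C\norm{f}_2^2$ for all $f\in L^2(\R^n)$, and likewise for $L^*$. Let $T$ satisfy \eqref{intro-OD} with $\gamma>\frac{n}{2m}$. Then $T$ is bounded on $L^2(\R^n)$ if and only if $T(1)\in BMO_L(\R^n)$ and $T^*(1)\in BMO_{L^*}(\R^n)$.
\end{Theorem}

We prove this on every space of homogeneous type, where the gradient is replaced by the Poincar\'e assumption of \cite{FK}. Theorem \ref{thm-main} gives sufficiency and contains the main result of that paper, \cite[Theorem 4.8]{FK}. Theorem \ref{thm-nec} gives necessity. In \cite{FK}, sufficiency requires $\gamma>\frac{n+D+2}{2m}$, where $D\ge0$ is an exponent comparing the volumes of distant balls. The range $\gamma>\frac n{2m}$ is the whole range in which $T(1)$ is defined there.

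The proof in \cite{FK} expands $\skp{Tf,g}$ by two reproducing formulas and estimates two kinds of error terms by almost orthogonality. It compares the main term with a paraproduct through averages over Christ's dyadic cubes, and imports the boundedness of the paraproduct from \cite{Fr}. Necessity is derived from the theory of the Hardy space $H^1_L$.

Our proof of sufficiency has three steps. Write $P_t=e^{-t^{2m}L}$.
\begin{enumerate}
\item We choose an approximation of the identity whose derivative is divisible by both $\psi_1$ and $\psi_2$. The product rule then reduces the theorem to a square function estimate for $\Theta_tP_t$, where formally $\Theta_t=\psi_2(t^{2m}L^*)^*T$.
\item On the ball $B(x,t)$ we replace $P_tf$ by its value at $x$. The error consists of oscillations of $P_tf$ at the scales $2^jt$, and we estimate them by passing from $P_t$ to $P_{2^jt}$. This costs a factor $j$ in place of $2^j$.
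\item What remains is Carleson's lemma for the measure $\abs{\Theta_t(1)}^2\,\frac{d\mu\,dt}{t}$. Its Carleson property follows from the definition of $BMO_L$ after one division in the functional calculus.
\end{enumerate}
Necessity follows from a single $L^1$ estimate. We take for granted only the basic properties of the $H^\infty$-calculus, the covering, maximal and differentiation theorems for doubling measures, and the Phragm\'en-Lindel\"of principle.

The overall scheme is that of Coifman and Meyer. The product rule was used for semigroups in \cite{Be} and in the second $T(1)$-Theorem of Frey and Kunstmann, \cite[Theorem 4.16]{FK}, where it is followed by a further reproducing formula and the same error terms as before. Step 2 is a $T(1)$-Theorem for square functions in the tradition of \cite{CJ}. Versions with off-diagonal estimates and dyadic averages are in \cite{AKM}, \cite{GH} and \cite[Proposition 4.10]{FK}. The Carleson property in Step 3 is known from \cite{HM}, \cite{HMM}, \cite{Fr}, and our argument is a one-step version of \cite[Lemma 8.3]{HM}. What this note contributes is the choice in Step 1, the change of scale in Step 2, and the resulting direct proof.

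Section 2 fixes notation. Section 3 contains the assumptions on $L$, the off-diagonal estimates and Step 3. The two theorems are proved in Section 4, and three auxiliary lemmas in Section 5. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the functions, balls and scales involved, and $a\approx b$ if also $b\lesssim a$. Statement numbers in \cite{FK} refer to the arXiv version.

\section{Preliminaries}

\subsection{Spaces of homogeneous type}

Let $(X,d)$ be a metric space with a Borel measure $\mu$. Write $V(B)=\mu(B)$ and $V(x,r)=\mu(B(x,r))$. We assume that, for some $n>0$,
\[
 0<V(x,\lambda r)\le A\lambda^nV(x,r)<\infty\qquad(x\in X,\ r>0,\ \lambda\ge1).
\]
Fix a point $0\in X$ and let $B_0=B(0,1)$. The annuli of a ball $B$ are $S_0(B)=B$ and $S_j(B)=2^jB\setminus2^{j-1}B$ for $j\ge1$.

Let $B$ have radius $r\ge t$, and choose a maximal set of points $x_i\in B$ with mutual distances at least $t$. The balls $B(x_i,t)$ cover $B$, and we call them a \emph{$t$-cover} of $B$. The balls $B(x_i,t/2)$ are disjoint subsets of $2B$, each of measure $\gtrsim(t/r)^nV(B)$. Hence
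\begin{equation}\label{cover}
 \#\{x_i\}\lesssim(r/t)^n,\qquad \sum_iV(x_i,t)\lesssim V(B).
\end{equation}

\subsection{Notation}

We denote by $L^2_b(X)$ the $L^2$ functions with bounded support, and by $\skp{v}_{x,t}$ the mean of $v$ over $B(x,t)$. Let $u,v\ge0$. Since $V(x,t)\approx V(y,t)$ for $d(x,y)<t$, Fubini's theorem gives
\begin{equation}\label{fubini}
 \int_Xu(x)\skp{v}_{x,t}\,d\mu(x)\approx\int_X\skp{u}_{y,t}\,v(y)\,d\mu(y),
 \qquad \int_X\skp{v}_{x,t}\,d\mu(x)\approx\int_Xv\,d\mu.
\end{equation}
For a ball $B$ of radius at least $t$, \eqref{cover} gives
\begin{equation}\label{large-ball}
 \int_Bv\,d\mu\lesssim V(B)\sup_{x\in B}\skp{v}_{x,t}.
\end{equation}

Let $\calM$ be the uncentered maximal operator. For $p<2$, the operator $\calM_pf=(\calM(\abs f^p))^{1/p}$ is bounded on $L^2(X)$. A measure $\nu\ge0$ on $X\times(0,\infty)$ is a \emph{Carleson measure} if
\[
 \norm{\nu}_\calC:=\sup_{x,r}\ \nu\big(B(x,r)\times(0,r)\big)/V(x,r)<\infty.
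\]
The next lemma is Carleson's, cf.\ \cite[Chapter II]{St}.

\begin{Lemma}\label{lem-carleson}
If $0\le F(y,t)\le G(x)$ whenever $d(x,y)<t$, then $\int F\,d\nu\lesssim\norm\nu_\calC\int_XG\,d\mu$.
\end{Lemma}

\begin{proof}
Let $\lambda,R>0$. The balls $B(y,t)$ with $F(y,t)>\lambda$ and $t<R$ lie in $\{G>\lambda\}$. By Vitali's lemma there are disjoint balls $B_i$ among them, of radii $r_i$, such that each $B(y,t)$ meets some $B_i$ with $t<2r_i$. Then $(y,t)\in3B_i\times(0,3r_i)$. Thus $\nu\{F>\lambda,\,t<R\}\lesssim\norm\nu_\calC\,\mu\{G>\lambda\}$. Let $R\to\infty$ and integrate in $\lambda$.
\end{proof}

\subsection{Holomorphic functional calculus}

Fix $m\ge1$ and $0\le\omega<\sigma<\frac\pi2$, and let $\Sigma=\{z\ne0:\abs{\arg z}<\sigma\}$. For $\alpha,\beta>0$, the class $\Psi_{\beta,\alpha}$ consists of the holomorphic functions on $\Sigma$ with $\abs{\psi(z)}\lesssim\min(\abs z^\beta,\abs z^{-\alpha})$. The union of these classes is $\Psi$. We put $F^\sharp(z)=\overline{F(\bar z)}$.

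Let $L$ be injective and sectorial of angle $\omega$ on $L^2(X)$, with a bounded $H^\infty(\Sigma)$-calculus. The same is then true of $L^*$, and $F(L)^*=F^\sharp(L^*)$. We use three standard facts, see \cite{Mc}, \cite{Ha}. First, for $F\in\Psi$ and $\omega<\theta<\sigma$,
\begin{equation}\label{cauchy}
 F(L)=\frac1{2\pi i}\int_{\abs{\arg z}=\theta}F(z)(z-L)^{-1}\,dz.
\end{equation}
Second, if $q\in\Psi$ and $\int_0^\infty q(t^{2m})\,\frac{dt}t=1$, then
\begin{equation}\label{calderon}
 f=\int_0^\infty q(t^{2m}L)f\,\frac{dt}t\qquad(f\in L^2(X)),
\end{equation}
as an improper integral in $L^2(X)$. Third, the quadratic estimate
\begin{equation}\label{QE}
 \int_0^\infty\norm{F_t(L)f}_2^2\,\frac{dt}t\lesssim\norm f_2^2
\end{equation}
holds for $F_t(z)=\zeta(t^{2m}z)$ with $\zeta\in\Psi$. It then holds for every measurable family of holomorphic functions with $\abs{F_t(z)}\lesssim\min(\abs{t^{2m}z},\abs{t^{2m}z}^{-1})^\delta$, where $\delta>0$. Indeed, such an $F_t$ is a uniformly bounded holomorphic multiple of $\zeta(t^{2m}z)$ for $\zeta(z)=z^\delta(1+z)^{-2\delta}$.

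\section{Off-diagonal estimates and definition of $BMO_L(X)$}

\subsection{Weak off-diagonal estimates}

Linear operators $\Theta_t:L^2_b(X)\to L^2_\loc(X)$, $t>0$, satisfy \emph{weak off-diagonal estimates of order $\gamma$} if
\begin{equation}\label{weakOD}
 \norm{\Theta_tf}_{L^2(B_2)}\lesssim\Big(1+\frac{\dist(B_1,B_2)}t\Big)^{-2m\gamma}\norm f_{L^2(B_1)}
\end{equation}
for all balls $B_1,B_2$ of radius $t$ and all $f$ supported in $B_1$. This is the notion of \cite{FK}, with the family indexed by the radius. From now on,
\[
 \gamma>\frac n{2m},\qquad \eps:=2m\gamma-n>0.
\]

\begin{Lemma}\label{lem-pointwise}
Assume \eqref{weakOD}. For $u\in L^2(X)+L^\infty(X)$, the limit $\Theta_tu=\lim_{R\to\infty}\Theta_t(\Eins_{B(0,R)}u)$ exists in $L^2_\loc(X)$, and
\begin{equation}\label{pointwise}
 \skp{\abs{\Theta_tu}^2}_{x,t}\lesssim\sum_{j\ge0}2^{-j\eps}\skp{\abs u^2}_{x,2^jt}\qquad(x\in X).
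\end{equation}
The operators $\Theta_t$ are uniformly bounded on $L^2(X)$, and their adjoints also satisfy \eqref{weakOD}.
\end{Lemma}

\begin{proof}
Let $u\in L^2_b(X)$ and $B=B(x,t)$. Use a $t$-cover of $2^jB$ to split $\Eins_{S_j(B)}u$ into $\lesssim2^{jn}$ disjointly supported pieces. Each nonzero piece lives in a ball $B'$ of radius $t$ with $1+\dist(B,B')/t\gtrsim2^j$. By the Cauchy-Schwarz inequality,
\[
 \norm{\Theta_t(\Eins_{S_j(B)}u)}_{L^2(B)}\lesssim2^{-2m\gamma j}2^{jn/2}\norm u_{L^2(2^jB)}\lesssim2^{-j\eps}V(B)^{1/2}\skp{\abs u^2}_{x,2^jt}^{1/2}.
\]
Summing over $j$ and using Cauchy-Schwarz again gives \eqref{pointwise}. For $u\in L^2+L^\infty$ the series in \eqref{pointwise} is finite, so the limit exists by dominated convergence and satisfies \eqref{pointwise}. Integration in $x$ and \eqref{fubini} give the $L^2$ bound. Finally, \eqref{weakOD} is symmetric in $B_1$ and $B_2$.
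\end{proof}

\subsection{Assumptions on $L$}\label{sect-L}

Write $P_t=e^{-t^{2m}L}$. We work under the assumptions of \cite{FK}.
\begin{itemize}
\item[\textbf{(H1)}] $L$ is injective and sectorial of angle $\omega<\frac\pi2$ on $L^2(X)$, with a bounded $H^\infty(\Sigma)$-calculus.
\item[\textbf{(H2)}] For some $c>0$, all $s>0$ and all open (hence all Borel) sets $E,E'$,
\[
 \norm{\Eins_{E'}e^{-sL}\Eins_E}_{2\to2}\lesssim\exp\Big[-\Big(\frac{\dist(E,E')^{2m}}{cs}\Big)^{\frac1{2m-1}}\Big].
\]
\item[\textbf{(H3)}] For some $\tilde p\in(1,2)$ and $\eps_0>0$, all balls $B$ of radius $t$ and all $j\ge0$,
\[
 \norm{P_t(\Eins_{S_j(B)}f)}_{L^2(B)}\lesssim2^{-j(\frac n{\tilde p}+\eps_0)}V(B)^{\frac12-\frac1{\tilde p}}\norm f_{L^{\tilde p}(S_j(B))}.
\]
The same holds for $P_t^*$, possibly with another exponent.
\end{itemize}
In \cite{FK}, the estimate for $P_t^*$ is stated in dual form. All three assumptions are symmetric in $L$ and $L^*$. Summing (H3) over $j$ gives
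\begin{equation}\label{maximal}
 \skp{\abs{P_tf}^2}_{y,t}\lesssim\big(\calM_{\tilde p}f(x)\big)^2\qquad\text{whenever }d(x,y)<t.
\end{equation}

The decay in (H2) passes to functions of $L$. This is well known, cf.\ \cite[Lemma 2.28]{HMM}, and we include a proof in Section \ref{sect-proofs}.

\begin{Lemma}\label{lem-local}
Assume (H1) and (H2). Let $\kappa>\frac n{4m}$, and let $F\in\Psi$ satisfy $\abs{F(z)}\le\abs{t^{2m}z}^\kappa$. If $h\in L^2(X)$ is supported in a ball $B$ of radius $r$, then
\begin{equation}\label{annulus}
 \norm{F(L)h}_{L^2(S_j(B))}\lesssim\Big(\frac t{2^jr}\Big)^{2m\kappa}\norm h_2\qquad(j\ge2).
\end{equation}
Consequently, if $\norm w_{L^2(2^jB)}\le V(2^jB)^{1/2}$ for all $j\ge0$, then
\begin{equation}\label{tail}
 \int_{X\setminus2B}\abs w\,\abs{F(L)h}\,d\mu\lesssim\Big(\frac tr\Big)^{2m\kappa}V(B)^{1/2}\norm h_2.
\end{equation}
The constants do not depend on $F$.
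\end{Lemma}

\subsection{BMO spaces associated to operators}

We recall the definition from \cite{HM}, \cite{FK}. It involves an integer $M>\frac n{4m}$, whose choice is known not to matter, and we take $M=[\frac n{4m}]+1$. For $\delta>0$, let $Z_\delta$ be the space with norm
\[
 \norm v_{Z_\delta}=\sup_{j\ge0}2^{j\delta}V(2^jB_0)^{1/2}\norm v_{L^2(S_j(B_0))}.
\]
Let $\Mol_\delta$ be the space of all $\phi=(L^*)^Ma$ for which $\norm\phi_{\Mol_\delta}=\sum_{k=0}^M\norm{(L^*)^ka}_{Z_\delta}$ is finite. The following lemma, proved in Section \ref{sect-proofs}, makes the definition meaningful.

\begin{Lemma}\label{lem-mol}
For all $r,\delta>0$, the operator $(I-P_r^*)^M$ is bounded from $Z_\delta$ to $\Mol_\delta$.
\end{Lemma}

\begin{Def}
Let $b$ be a conjugate-linear functional on $\bigcup_{\delta>0}\Mol_\delta$ that is bounded on each $\Mol_\delta$. Define $b_r=(I-P_r)^Mb\in L^2_\loc(X)$ by
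\begin{equation}\label{br}
 \int_Xb_r\bar v\,d\mu=\skp{b,(I-P_r^*)^Mv}\qquad(v\in L^2_b(X)).
\end{equation}
Then $b\in BMO_L(X)$ if $\norm b_{BMO_L}:=\sup_{x,r}\skp{\abs{b_r}^2}_{x,r}^{1/2}$ is finite.
\end{Def}

For $b\in BMO_L(X)$, the identity \eqref{br} holds for every $v\in Z_\delta$. Indeed, the integral converges absolutely by \eqref{large-ball}, and $\Eins_{B(0,R)}v\to v$ in $Z_{\delta/2}$.

\begin{Prop}\label{prop-FS}
Assume (H1) and (H2). Let $\psi\in\Psi_{\beta,\alpha}$ with $\beta>M+\frac n{4m}$, and let $b\in BMO_L(X)$. Then $\skp{w_t,h}=\skp{b,\psi(t^{2m}L^*)h}$, $h\in L^2_b(X)$, defines a function $w_t\in L^2_\loc(X)$, and $\abs{w_t}^2\,\frac{d\mu\,dt}t$ is a Carleson measure of norm $\lesssim\norm b_{BMO_L}^2$.
\end{Prop}

\begin{proof}
Let $B$ be a ball of radius $r\ge t$ and let $h$ be supported in $B$. Put $\kappa=\beta-M>\frac n{4m}$ and
\[
 F_t(z)=\frac{\psi(t^{2m}z)}{(1-e^{-r^{2m}z})^M}.
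\]
On $\Sigma$ we have $\abs{1-e^{-z}}\ge1-e^{-\operatorname{Re}z}\gtrsim\min(1,\abs z)$. Hence, uniformly in $t\le r$,
\[
 \abs{F_t(z)}\lesssim\min\big(\abs{t^{2m}z}^\kappa,\abs{t^{2m}z}^{-\alpha}\big).
\]
By \eqref{annulus}, applied to a ball $2^kB_0\supseteq B$, we have $F_t(L^*)h\in Z_\delta$ for $\delta=2m\kappa-\frac n2$. So $\psi(t^{2m}L^*)h=(I-P_r^*)^MF_t(L^*)h$ lies in $\Mol_\delta$, and \eqref{br} gives
\[
 \skp{b,\psi(t^{2m}L^*)h}=\skp{F_t^\sharp(L)(\Eins_{2B}b_r),h}+\int_{X\setminus2B}b_r\,\overline{F_t(L^*)h}\,d\mu.
\]
By \eqref{large-ball} and \eqref{tail}, it follows that $w_t$ exists and
\[
 \norm{w_t}_{L^2(B)}\lesssim\norm{F_t^\sharp(L)(\Eins_{2B}b_r)}_2+(t/r)^{2m\kappa}V(B)^{1/2}\norm b_{BMO_L}.
\]
Square this and integrate over $0<t<r$ against $\frac{dt}t$. By \eqref{QE} and \eqref{large-ball}, the result is $\lesssim V(B)\norm b_{BMO_L}^2$.
\end{proof}

\section{The $T(1)$-Theorem for non-integral operators}

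\paragraph{Assumption}
Let $\alpha\ge1$, $\beta>M+\frac n{4m}$ and $\psi_1,\psi_2\in\Psi_{\beta,\alpha}\setminus\{0\}$. Let $T:\calD(L)\cap\calR(L)\to L^2_\loc(X)$ be linear, with adjoint $T^*:\calD(L^*)\cap\calR(L^*)\to L^2_\loc(X)$.
\begin{itemize}
\item[\textbf{(OD)}] The families $U_t=T\psi_1(t^{2m}L)$ and $W_t=T^*\psi_2(t^{2m}L^*)$ satisfy weak off-diagonal estimates of some order $\gamma>\frac n{2m}$.
\end{itemize}
These are the conditions $(\mathrm{OD1})_\gamma$ and $(\mathrm{OD2})_\gamma$ of \cite{FK}, except that we do not need $\psi_1(L)$ and $\psi_2(L^*)$ to be injective.

\subsection{Definition of $T(1)$ and $T^*(1)$}

By Lemma \ref{lem-pointwise}, $U_t$ and $W_t$ extend from $L^2_b(X)$ to uniformly bounded operators on $L^2(X)$. That $T^*$ is adjoint to $T$ is used only through the relation
\begin{equation}\label{adjoint}
 \skp{U_sh,\psi_2(t^{2m}L^*)k}=\skp{\psi_1(s^{2m}L)h,W_tk},
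\end{equation}
which extends by continuity from $L^2_b(X)$ to all $h,k\in L^2(X)$.

Let $\calT_1$ be the span of the functions $\psi_1(s^{2m}L)h$, and $\calT_2$ that of the functions $\psi_2(t^{2m}L^*)k$, where $s,t>0$ and $h,k\in L^2(X)$. Both spaces are dense in $L^2(X)$, by \eqref{calderon} with $q=c\psi_i\psi_i^\sharp$. So \eqref{adjoint} shows that $T\psi_1(s^{2m}L)h=U_sh$ and $T^*\psi_2(t^{2m}L^*)k=W_tk$ define $T:\calT_1\to L^2(X)$ and $T^*:\calT_2\to L^2(X)$ unambiguously, and that these maps are adjoint to each other. It also shows that $U_t^*$ and $W_t^*$ are weakly continuous in $t$, which settles all questions of measurability below.

\begin{Remark}
Assumption (OD) sees $T$ only on these test functions. As in the proof in \cite{FK}, boundedness of $T$ therefore means that $T$ extends from the test functions to a bounded operator on $L^2(X)$. By \eqref{calderon}, the test functions are dense in $\calD(L)\cap\calR(L)$ for the norm $\norm{Lf}_2+\norm{L^{-1}f}_2$. So if $T$ is continuous for this norm, the extension agrees with $T$ on its whole domain.
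\end{Remark}

By Lemma \ref{lem-pointwise}, the functions $W_t^*(1)$ and $U_t^*(1)$ exist in $L^2_\loc(X)$.

\begin{Def}\label{def-T1}
We say that $T(1)\in BMO_L(X)$ if there is $b\in BMO_L(X)$ such that
\begin{equation}\label{T1}
 \skp{b,\psi_2(t^{2m}L^*)h}=\skp{W_t^*(1),h}=\lim_{R\to\infty}\skp{\Eins_{B(0,R)},T^*\psi_2(t^{2m}L^*)h}
\end{equation}
for all $t>0$ and $h\in L^2_b(X)$. The condition $T^*(1)\in BMO_{L^*}(X)$ is defined in the same way with $\psi_1(t^{2m}L)$ and $U_t^*(1)$.
\end{Def}

In \cite[Lemma 4.3]{FK}, the pairing \eqref{T1} is written down for $t=1$. The proof of \cite[Theorem 4.8]{FK} uses it for every $t>0$, when $\psi_2(t^{2m}L)T(1)$ is identified with the symbol of a paraproduct. Definition \ref{def-T1} makes this explicit.

\subsection{Poincar\'e inequalities}

The last assumption of \cite{FK} is the following, with $p<2$. We can also allow $p=2$.
\begin{itemize}
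\item[\textbf{(P)}] There are $0<p\le2$ and $\lambda\ge1$ such that for each $f\in L^2(X)$ there is a measurable function $g_t(x)\ge0$ with $\int_0^\infty t^2\norm{g_t}_2^2\,\frac{dt}t\lesssim\norm f_2^2$ and, for almost every $t>0$,
\[
 \big\langle\abs{P_tf-\skp{P_tf}_{x,r}}\big\rangle_{x,r}\lesssim r\,\skp{g_t^p}_{x,\lambda r}^{1/p}\qquad(x\in X,\ r>0).
\]
\item[\textbf{(P$^*$)}] The same holds for $L^*$.
\end{itemize}
In the setting of Theorem \ref{thm-intro}, one takes $g_t=\abs{\nabla P_tf}$ and uses the classical Poincar\'e inequality.

We measure oscillation by the Korevaar-Schoen type quantity, cf.\ \cite{KS},
\[
 E_r(u)=\int_X\skp{\abs{u-u(x)}^2}_{x,r}\,d\mu(x).
\]
Note that $E_r^{1/2}$ is a seminorm and that $E_r(u)\lesssim\norm u_2^2$ by \eqref{fubini}. Assumption (P) enters only through the next lemma, whose proof is the usual telescoping argument, cf.\ \cite{HK}.

\begin{Lemma}\label{lem-energy}
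If (P) holds, then $\int_0^\infty E_t(P_tf)\,\frac{dt}t\lesssim\norm f_2^2$.
\end{Lemma}

\begin{proof}
By H\"older's inequality we may take $p=2$. Fix $t$, and let $u=P_tf$ and $u_r(x)=\skp u_{x,r}$. If $d(x,y)<r$, then $B(y,r)$ is a subset of $B(x,2r)$ of comparable measure. Hence
\begin{equation}\label{means}
 \abs{u_r(y)-u_{2r}(x)}\lesssim r\skp{g_t^2}_{x,2\lambda r}^{1/2}.
\end{equation}
Taking $y=x$ and using \eqref{fubini} gives $\norm{u_r-u_{2r}}_2\lesssim r\norm{g_t}_2$. Since $u_r\to u$ almost everywhere as $r\to0$, a geometric sum gives $\norm{u-u_r}_2\lesssim r\norm{g_t}_2$. Now write
\[
 u(y)-u(x)=[u(y)-u_t(y)]+[u_t(y)-u_{2t}(x)]+[u_{2t}(x)-u(x)].
\]
By \eqref{means} and \eqref{fubini}, $E_t(u)\lesssim t^2\norm{g_t}_2^2$. It remains to integrate in $t$.
\end{proof}

\subsection{Main theorem}

\begin{Theorem}\label{thm-main}
Assume (H1)--(H3), (P) and (P$^*$), and let $T$ satisfy (OD). If $T(1)\in BMO_L(X)$ and $T^*(1)\in BMO_{L^*}(X)$, then $T$ is bounded on $L^2(X)$.
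\end{Theorem}

The product rule will turn $\skp{Tf,g}$ into two terms, one containing $W_t^*$ and the other $U_t^*$. Each is controlled by the following square function estimate.

\begin{Prop}\label{prop-square}
Assume (H1), (H3) and (P). Let $\{\Theta_t\}_{t>0}$ be a measurable family satisfying weak off-diagonal estimates of order $\gamma>\frac n{2m}$, and let $d\nu=\abs{\Theta_t(1)}^2\,\frac{d\mu\,dt}t$. Then
\[
 \int_0^\infty\norm{\Theta_tP_tf}_2^2\,\frac{dt}t\lesssim(1+\norm\nu_\calC)\norm f_2^2.
\]
\end{Prop}

\begin{proof}
Let $u=P_tf$. For each $x$, write $\Theta_tu=u(x)\Theta_t(1)+\Theta_t(u-u(x))$. By \eqref{pointwise},
\[
 \skp{\abs{\Theta_tu}^2}_{x,t}\lesssim\abs{u(x)}^2\skp{\abs{\Theta_t(1)}^2}_{x,t}+\sum_{j\ge0}2^{-j\eps}\skp{\abs{u-u(x)}^2}_{x,2^jt}.
\]
Integrate in $x$, using \eqref{fubini}, and then in $t$. This gives
\[
 \int_0^\infty\norm{\Theta_tP_tf}_2^2\,\frac{dt}t\lesssim\int\skp{\abs{P_tf}^2}_{y,t}\,d\nu(y,t)+\sum_{j\ge0}2^{-j\eps}\int_0^\infty E_{2^jt}(P_tf)\,\frac{dt}t.
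\]
By \eqref{maximal} and Lemma \ref{lem-carleson}, the first term is $\lesssim\norm\nu_\calC\norm{\calM_{\tilde p}f}_2^2\lesssim\norm\nu_\calC\norm f_2^2$.

In the second term we move the semigroup to the scale of the oscillation:
\[
 E_{2^jt}(P_tf)\lesssim E_{2^jt}(P_{2^jt}f)+\norm{P_tf-P_{2^jt}f}_2^2.
\]
Here $P_t-P_{2^jt}=\sum_{i=0}^{j-1}\zeta((2^it)^{2m}L)$ with $\zeta(z)=e^{-z}-e^{-4^mz}\in\Psi$. So Lemma \ref{lem-energy} and \eqref{QE} give $\int_0^\infty E_{2^jt}(P_tf)\,\frac{dt}t\lesssim(1+j^2)\norm f_2^2$, and the sum over $j$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $q=c\,\psi_1\psi_1^\sharp\psi_2\psi_2^\sharp$. On $(0,\infty)$ this equals $c\abs{\psi_1\psi_2}^2$, so we can choose $c>0$ with $\int_0^\infty q(t^{2m})\,\frac{dt}t=1$. We have $q^\sharp=q$ and $q=\psi_1\eta_1=\psi_2\eta_2$ with $\eta_1,\eta_2\in\Psi$. Put
\[
 \Phi(z)=\int_1^\infty q(s^{2m}z)\,\frac{ds}s=1-\int_0^1q(s^{2m}z)\,\frac{ds}s,
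\]
where the second equality extends from $z>0$ to $\Sigma$ by analyticity. The two formulas show that $\Phi(z)-e^{-z}\in\Psi$.

Write $\Phi_t=\Phi(t^{2m}L)$ and $Q_t=q(t^{2m}L)$. Then $t\partial_t\Phi_t=-Q_t$. By \eqref{calderon}, $\Phi_t$ and $\Phi_t^*$ tend strongly to $I$ as $t\to0$ and to $0$ as $t\to\infty$.

Let $f=\sum_i\psi_1(s_i^{2m}L)h_i\in\calT_1$ and $g\in L^2(X)$. Since $T\Phi_tf=\sum_iU_{s_i}\Phi_th_i$, the function $t\mapsto\skp{T\Phi_tf,\Phi_t^*g}$ is continuously differentiable, with limits $\skp{Tf,g}$ at zero and $0$ at infinity. The product rule and the two factorizations of $q$ give
\begin{align*}
 \skp{Tf,g}&=\int_0^\infty\Big(\skp{T\Phi_tf,Q_t^*g}+\skp{TQ_tf,\Phi_t^*g}\Big)\frac{dt}t\\
 &=\int_0^\infty\Big(\skp{W_t^*\Phi_tf,\eta_2(t^{2m}L^*)g}+\skp{\eta_1(t^{2m}L)f,U_t^*\Phi_t^*g}\Big)\frac{dt}t.
\end{align*}
By \eqref{T1} and Proposition \ref{prop-FS}, $\abs{W_t^*(1)}^2\,\frac{d\mu\,dt}t$ is a Carleson measure. Hence Proposition \ref{prop-square} and \eqref{QE} yield
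\[
 \int_0^\infty\norm{W_t^*\Phi_tf}_2^2\,\frac{dt}t\lesssim\int_0^\infty\Big(\norm{W_t^*P_tf}_2^2+\norm{(\Phi_t-P_t)f}_2^2\Big)\frac{dt}t\lesssim\norm f_2^2.
\]
The same argument for $L^*$ and $T^*(1)$ gives $\int_0^\infty\norm{U_t^*\Phi_t^*g}_2^2\,\frac{dt}t\lesssim\norm g_2^2$. By the Cauchy-Schwarz inequality and \eqref{QE} for $\eta_1$ and $\eta_2$, we conclude that $\abs{\skp{Tf,g}}\lesssim\norm f_2\norm g_2$.
\end{proof}

\subsection{Necessary conditions}

\begin{Theorem}\label{thm-nec}
Assume (H1) and (H2). If $T$ satisfies (OD) and is bounded on $L^2(X)$, then $T(1)\in BMO_L(X)$ and $T^*(1)\in BMO_{L^*}(X)$.
\end{Theorem}

This rests on one estimate, which is proved in Section \ref{sect-proofs}.

\begin{Lemma}\label{lem-L1}
In the situation of Theorem \ref{thm-nec}, let $\varphi$ be holomorphic on $\Sigma$ with $\abs{\varphi(z)}\lesssim\min(1,\abs z^M)$. If $h\in L^2(X)$ is supported in a ball $B$ of radius $r$, then
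\[
 \norm{T^*\varphi(r^{2m}L^*)h}_1\lesssim V(B)^{1/2}\norm h_2.
\]
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm-nec}]
Let $\phi=(L^*)^Ma\in\Mol_\delta$. Then $\phi=\varphi(L^*)v$ with $\varphi(z)=z^M(1+z)^{-M}$ and $v=(I+L^*)^Ma$, and $\norm v_{Z_\delta}\lesssim\norm\phi_{\Mol_\delta}$. Split $\Eins_{S_j(B_0)}v$ into disjointly supported pieces using a $1$-cover of $2^jB_0$. Lemma \ref{lem-L1}, the Cauchy-Schwarz inequality and \eqref{cover} give
\[
 \norm{T^*\phi}_1\lesssim\sum_{j\ge0}V(2^jB_0)^{1/2}\norm v_{L^2(S_j(B_0))}\lesssim\norm\phi_{\Mol_\delta}.
\]
So $\skp{b,\phi}:=\int_X\overline{T^*\phi}\,d\mu$ is bounded on each $\Mol_\delta$. Lemma \ref{lem-L1} with $\varphi(z)=(1-e^{-z})^M$ shows that $\norm{b_r}_{L^2(B)}\lesssim V(B)^{1/2}$ for all balls $B$ of radius $r$. Thus $b\in BMO_L(X)$, and \eqref{T1} holds by dominated convergence. The proof for $T^*(1)$ is symmetric.
\end{proof}

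Theorems \ref{thm-main} and \ref{thm-nec} together prove Theorem \ref{thm-intro}.

\section{Proofs of auxiliary results}\label{sect-proofs}

\begin{proof}[Proof of Lemma \ref{lem-local}]
We use the Phragm\'en-Lindel\"of principle, cf.\ \cite{CS}. Let $\rho=2^{j-2}r\le\dist(B,S_j(B))$ and
\[
 H(\lambda)=\Eins_{S_j(B)}\,\lambda(\lambda+L)^{-1}\Eins_B.
\]
Take $\theta$ as in \eqref{cauchy} and $\pi-\theta<\theta_0<\pi-\omega$. By sectoriality, $H$ is holomorphic and uniformly bounded for $\abs{\arg\lambda}\le\theta_0$. For $\lambda>0$, write $(\lambda+L)^{-1}=\int_0^\infty e^{-\lambda s}e^{-sL}\,ds$ and split the integral at $\lambda s=\rho\lambda^{1/2m}$. Then (H2) gives $\norm{H(\lambda)}\lesssim\exp(-c_1\rho\lambda^{1/2m})$ for some $c_1>0$.

Let $\chi=\frac\pi2-\frac{\theta_0}{2m}$. The function $H(\lambda)\exp(c_1\rho e^{i\chi}\lambda^{1/2m})$ is uniformly bounded on the rays $\arg\lambda=0$ and $\arg\lambda=\theta_0$. Between them it is bounded near zero and has order of growth at most $\frac1{2m}<\frac\pi{\theta_0}$. So it is uniformly bounded on the whole sector. Together with the same argument in the lower half plane, this gives
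\[
 \norm{H(\lambda)}\lesssim\exp(-c_2\rho\abs\lambda^{1/2m})\qquad\text{for }\abs{\arg\lambda}=\pi-\theta,
\]
where $c_2=c_1\sin\frac{\theta_0-\pi+\theta}{2m}>0$. Now \eqref{cauchy} yields
\[
 \norm{\Eins_{S_j(B)}F(L)\Eins_B}_{2\to2}\lesssim\int_0^\infty(t^{2m}s)^\kappa e^{-c_2\rho s^{1/2m}}\,\frac{ds}s\approx(t/\rho)^{2m\kappa},
\]
which is \eqref{annulus}. Since $V(2^jB)\lesssim2^{jn}V(B)$ and $2m\kappa>\frac n2$, summing over $j\ge2$ gives \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-mol}]
Here constants may depend on $r$, $\delta$ and $B_0$. For $0<s\le r^{2m}$ and any $N$, (H2) gives
\[
 \norm{e^{-sL^*}v}_{L^2(S_j(B_0))}\le C\sum_{\abs{i-j}\le1}\norm v_{L^2(S_i(B_0))}+C_N2^{-jN}\norm v_2.
\]
Since $\norm v_2\lesssim\norm v_{Z_\delta}$, these operators are uniformly bounded on $Z_\delta$. Hence $J=\int_0^{r^{2m}}e^{-sL^*}ds$ and $L^*J=I-P_r^*$ are bounded on $Z_\delta$. Finally, $(I-P_r^*)^Mv=(L^*)^Ma$ with $a=J^Mv$, and $(L^*)^ka=(L^*J)^kJ^{M-k}v$ for $0\le k\le M$.
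\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-L1}]
On $3B$, the estimate follows from Cauchy-Schwarz and the $L^2$ boundedness of $T^*$. It remains to test against $w\in L^2_b(X)$ with $\abs w\le1$ and $w=0$ on $3B$.

Let $\eta(z)=c\,\psi_2^\sharp(z)e^{-z}$, normalized so that \eqref{calderon} holds for $q=\psi_2\eta$. Put $F_s(z)=\eta(s^{2m}z)\varphi(r^{2m}z)$. Then
\[
 \skp{T^*\varphi(r^{2m}L^*)h,w}=\int_0^\infty I_s\,\frac{ds}s,\qquad I_s:=\skp{F_s(L^*)h,W_s^*w},
\]
and
\[
 \abs{F_s(z)}\lesssim\min(1,r/s)^{2mM}\min(1,\abs{s^{2m}z}^M).
\]
By \eqref{pointwise} and \eqref{large-ball}, $\norm{W_s^*w}_{L^2(B')}\lesssim V(B')^{1/2}$ for every ball $B'$ of radius at least $s$.

Let $s\le r$. For $x\in2B$, only the terms with $2^js>r$ contribute to \eqref{pointwise}. Hence $\norm{W_s^*w}^2_{L^2(2B)}\lesssim(s/r)^\eps V(B)$. We use this on $2B$, and \eqref{tail} with $\kappa=M$ outside $2B$, to get
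\[
 \abs{I_s}\lesssim\big((s/r)^{\eps/2}+(s/r)^{2mM}\big)V(B)^{1/2}\norm h_2.
\]

Let $s>r$, and let $B'$ be the ball of radius $s$ concentric with $B$. We use Cauchy-Schwarz on $2B'$, and \eqref{tail} outside $2B'$, to get
\[
 \abs{I_s}\lesssim(r/s)^{2mM}V(B')^{1/2}\norm h_2\lesssim(r/s)^{2mM-\frac n2}V(B)^{1/2}\norm h_2.
\]
Since $\eps>0$ and $2mM>\frac n2$, integrating these two bounds against $\frac{ds}s$ proves the lemma.
\end{proof}

\end{document}
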